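# Optimal multiscale change point detection for dependent data with finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which changes in the mean of a time series can be detected, and how accurately they can be located, if the errors are dependent and have only $p\ge 2$ moments. We propose a multiscale statistic based on trimmed means of block averages and prove a simultaneous Gaussian approximation for these means. For geometrically decaying dependence and finite variance the approximation holds on all intervals much longer than $\log n$, and the procedure attains the detection boundary of Gaussian white noise up to a factor arbitrarily close to one. For polynomial dependence a second boundary appears, which no procedure can overcome. We obtain matching upper and lower bounds for detection at all scales $o(n)$, and for the localization of a growing number of change points.

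## 1 Introduction

Splitting a series into segments of constant mean is a basic task in genetics, climate research and finance. The standard model is

$$Y_i=\mu_i+\varepsilon_i,\qquad i=1,\dots,n, \tag{1.1}$$

where $\mu$ is piecewise constant with an unknown number $K$ of change points. For independent $\mathcal N(0,\sigma^2)$ errors the limits of inference are well understood. A segment of length $\ell=o(n)$ can be detected precisely if its height exceeds $\sigma\sqrt{2\log(n/\ell)/\ell}$ to first order [see Dümbgen and Spokoiny (2001) and Frick et al. (2014)]. Jang and Walther (2024) give the sharp constants for several changes. Verzelen et al. (2023) show that $K$ jumps of size $d$ can be located simultaneously with an error of order $\log K/d^2$.

Much less is known for dependent, heavy-tailed errors. Dette, Schüler and Vetter (2018) prove consistency of the multiscale estimator SMUCE of Frick et al. (2014) under physical dependence. They assume four moments and a fixed signal, and they use only intervals longer than $n^{2/3}$. Köhne and Mies (2025) reach all scales and the Gaussian rate, but they need sub-Gaussian errors and a sufficiently small level, and they lose the sharp constant. Cho and Kirch (2022) and Kutta et al. (2025) allow polynomial tails, at the price of a power of $n$ or $n/\ell$ in place of the logarithm.

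For independent data, Li and Yu (2021) show that robust estimators recover the Gaussian rate under moment assumptions; see also Li et al. (2023) for high-dimensional tests. Cho and Kirch (2022, Section 2.3) point out that minimax benchmarks are missing beyond independent sub-Gaussian errors, both for detection and for the localization of a growing number of changes.

In this paper we supply both benchmarks and a procedure which attains them. Suppose that $\varepsilon_i$ can be approximated in $L^p$ by a function of the last $m$ innovations with an error of order $m^{-a}$, where $p\ge2$ and $a>1/2$. Let $\sigma^2$ be the long run variance. We show that the smallest detectable height of a segment of length $\ell=o(n)$ is

$$\max\Big\{\sigma\sqrt{\frac{2\log(n/\ell)}{\ell}},\ \Big(\frac n\ell\Big)^{1/p}\ell^{-a}\Big\}. \tag{1.2}$$

The first term is exact including its constant, and the second is exact in order. The minimax error for locating $K\to\infty$ detectable jumps of size $d$ is of order

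$$\frac{\log K}{d^2}+\Big(\frac{K^{1/p}}{d}\Big)^{1/a}. \tag{1.3}$$

If the dependence decays geometrically, the Gaussian boundary holds for all $\ell\gg\log n$, even for $p=2$. Thus, on these scales, heavy tails cost nothing unless they are combined with slowly decaying dependence.

These results rest on a new Gaussian approximation. Approximations of partial sums cannot reach short scales, because a single observation may be nearly of size $n^{1/p}$. We approximate block averages instead, allow a small fraction of the blocks to fail, and remove their influence by trimming.

Several ingredients are borrowed:

- The scan over pairs of adjacent intervals follows Verzelen et al. (2023) and Jang and Walther (2024).
- Trimmed means and robust combinations of block averages are established tools for estimating a mean [see Minsker and Ndaoud (2021), Oliveira et al. (2025) and, for mixing data, Lovas and Tukora (2026)].
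- The decomposition into $m$-dependent layers is in the spirit of Liu et al. (2013).
- Noise which imitates a signal appears, in a Gaussian setting, in the lower bounds of Liu et al. (2021).

Section 2 introduces the procedure and Section 3 gives its asymptotic properties. Section 4 contains the minimax results. All proofs are in Section 5.

## 2 Robust multiscale change point detection for dependent data

Let $0=\tau_0<\tau_1<\dots<\tau_K<\tau_{K+1}=n$, and let $\mu$ be constant on each $(\tau_k,\tau_{k+1}]$. We write $d_k=\mu_{\tau_k+1}-\mu_{\tau_k}\ne0$ and $\mathcal T^*=\{\tau_1,\dots,\tau_K\}$. All these quantities may depend on $n$.

Intervals are sets of consecutive integers, and a point $\tau$ *splits* $(u,v]$ if $u<\tau<v$. A *scale* is a power of two $\ell\le n$, and an interval $I$ has scale $\ell$ if $\ell\le|I|<2\ell$. A *dyadic block* is an interval $(jb,(j+1)b]$, where $j\in\mathbb Z$ and $b$ is a power of two.

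Fix a power of two $A\ge8$, which governs the efficiency of the method. For a scale $\ell\ge A$ and a number $L\ge1$ put

$$t=\min\{\ell/A,\ 2^{\lceil\log_2L\rceil}\},\qquad b=\ell/(At).$$

For $\ell<A$ put $t=0$ and $b=1$. Let $I$ have scale $\ell$, and let $z_{(1)}\le\dots\le z_{(m)}$ be the ordered averages of $Y$ over the dyadic blocks of length $b$ contained in $I$. We define

$$\hat\mu_I(Y)=\frac1{m-2t}\sum_{j=t+1}^{m-t}z_{(j)},\qquad N_I=b(m-2t). \tag{2.1}$$

It follows from the definitions that

$$t<2L,\qquad \ell/b\le2AL,\qquad t\ge L\ \text{ if } b>1,\qquad (1-4/A)|I|\le N_I\le|I|. \tag{2.2}$$

Unless stated otherwise we take $L=L_\ell:=\log(en/\ell)$. Then $b$ is nondecreasing in $\ell$.

The dependence enters through *offsets* $x_\ell\in[0,\infty]$, which are specified in Section 3. We write $x_I$ and $L_I$ for the values at the scale of $I$. For adjacent intervals $I,J\subset\{1,\dots,n\}$ let $s_{IJ}^2=1/N_I+1/N_J$, let $L_{IJ}=\max(L_I,L_J)$, and define

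$$T(I,J)=\frac{|\hat\mu_I(Y)-\hat\mu_J(Y)|-x_I-x_J}{\hat\sigma\,s_{IJ}}-\Big(1+\frac1A\Big)\sqrt{2L_{IJ}}.$$

For a candidate set $\mathcal T$ of change points the multiscale statistic is

$$V_n(Y,\mathcal T)=\max\{T(I,J):\ \text{no point of }\mathcal T\text{ splits }I\cup J\}.$$

As in SMUCE we choose a threshold $q\ge0$ and look for the most parsimonious acceptable candidates:

$$\hat K=\min\{|\mathcal T|:V_n(Y,\mathcal T)\le q\},\qquad \mathcal C=\{\mathcal T:|\mathcal T|=\hat K,\ V_n(Y,\mathcal T)\le q\}.$$

Finally, $\hat\sigma$ is a median version of the estimator of Wu and Zhao (2007). If $B_1,B_2,\dots$ are the dyadic blocks of length $c_n$ in $\{1,\dots,n\}$, then

$$\hat\sigma=\frac{\sqrt{c_n/2}}{\Phi^{-1}(3/4)}\ \operatorname*{median}_j\ |\bar Y_{B_{j+1}}-\bar Y_{B_j}|.$$

## 3 Asymptotic properties

We assume that $\varepsilon_i=G(\dots,\eta_{i-1},\eta_i)$ is a centered physical system with i.i.d. innovations $\eta_i$ [see Wu (2005)]. Its law may depend on $n$. Let

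$$\varepsilon_i^{[m]}=\mathbb E[\varepsilon_i\mid\eta_{i-m+1},\dots,\eta_i],\qquad \varepsilon_i^{[0]}=0.$$

Fix $p\ge2$, $\sigma>0$ and a nonincreasing, log-convex function $\omega:[0,\infty)\to(0,\infty)$ with

$$\limsup_{m\to\infty}\omega(2m)/\omega(m)<2^{-1/2}. \tag{3.1}$$

The main examples are the *polynomial case* $\omega(m)=C(1+m)^{-a}$ with $a>1/2$ and the *geometric case* $\omega(m)=Ce^{-cm}$. Throughout we assume the following.

- **(A1)** $\|\varepsilon_0-\varepsilon_0^{[m]}\|_p\le\omega(m)$ for $m=0,1,2,\dots$
- **(A2)** $\sum_{j\in\mathbb Z}\operatorname{Cov}(\varepsilon_0,\varepsilon_j)=\sigma^2$.
- **(A3)** The variables $\varepsilon_0^2$ are uniformly integrable with respect to $n$.

Assumption (A1) is near-epoch dependence, and it makes the series in (A2) absolutely convergent. Its left side is bounded by the cumulative physical dependence measure $\Delta_{m,p}$. Hence the processes of Dette et al. (2018) belong to the polynomial case with $p=3$. Causal ARMA and GARCH(1,1) processes with finite variance belong to the geometric case with $p=2$.

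Assumption (A3) holds automatically if $p>2$ or if the law is fixed. All statements below hold along arbitrary sequences of error laws. For $p>2$ they are therefore uniform over the class defined by (A1) and (A2).

**Proposition 3.1.** *If $c_n\to\infty$ and $(K+1)c_n/n\to0$, then $\hat\sigma\to\sigma$ in probability.*

From now on $\hat\sigma$ is any consistent estimator of $\sigma$. For numbers $h_\ell\in(0,\infty]$ and $\delta>0$ define

$$\Lambda_n(h,\delta)=\sum_{\ell}\frac n\ell\Big(\frac{\omega(\delta\ell)}{h_\ell}\Big)^p,$$

where the sum runs over all scales. Up to a constant, $\Lambda_n(h,1)$ is the expected number of pulses of length $\ell$ and height $h_\ell$ which (A1) permits in the noise. We call the offsets *admissible* if

$$\Lambda_n(h,\delta)\to0\ \text{ for every }\delta>0,\qquad\text{where } h_\ell=x_\ell+\sqrt{L_\ell/\ell}. \tag{3.2}$$

Two admissible choices are the following.

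- **Geometric case.** Take any $\ell_n$ with $\ell_n/\log n\to\infty$. Put $x_\ell=0$ for $\ell\ge\ell_n$ and $x_\ell=\infty$ otherwise. This choice does not depend on $p$, $C$ or $c$.
- **Polynomial case.** Take any $\ell_n$ with $\ell_n/\ell_n^*\to\infty$, where
$$\ell_n^*=\big(n/(\log n)^{p/2}\big)^{1/(1+p(a-1/2))}.$$
Put $x_\ell=0$ for $\ell\ge\ell_n$. Otherwise put $x_\ell=R_n(n\log n/\ell)^{1/p}\ell^{-a}$, with any $R_n\to\infty$.

In the rest of this section the offsets are admissible. Our first main result is the Gaussian approximation.

**Theorem 3.2.** *On a richer probability space there exist, for each $n$, independent standard normal variables $g_i$ such that*

$$\zeta_n:=\max_{I\subset\{1,\dots,n\}}\frac{|\hat\mu_I(\varepsilon)-\sigma\hat\mu_I(g)|}{x_I+\sqrt{L_I/|I|}}\ \xrightarrow{\ \mathbb P\ }\ 0 .$$

On scales with $x_\ell=0$ the error is of smaller order than the Gaussian fluctuations themselves. Critical values can therefore be simulated from white noise. Let $M_n$ denote $V_n(g,\emptyset)$, computed with $\hat\sigma=1$ and without offsets. Its law depends only on $n$ and $A$.

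**Theorem 3.3.** *The sequence $M_n$ is tight, and $V_n(Y,\mathcal T^*)\le M_n+o_{\mathbb P}(1)$. If $K=0$ and the offsets vanish above some scale $\ell_n=o(n)$, then $V_n(Y,\emptyset)=M_n+o_{\mathbb P}(1)$.*

Suppose that $q$ exceeds the $(1-\alpha)$-quantile of $M_n$ by a fixed positive amount. Then, with asymptotic probability at least $1-\alpha$, every interval $I\cup J$ with $T(I,J)>q$ is split by a true change point. In particular $\hat K\le K$ with this probability.

The next result describes the power. For $k$ in a nonempty deterministic set $\mathcal K\subset\{1,\dots,K\}$ consider deterministic intervals

$$I_k=(u_k,\tau_k]\subset(\tau_{k-1},\tau_k],\qquad J_k=(\tau_k,v_k]\subset(\tau_k,\tau_{k+1}].$$

**Theorem 3.4.** *Let $q_n\ge0$ and $R_n\to\infty$. If for all $k\in\mathcal K$*

$$|d_k|\ge\Big(1+\frac5A\Big)\sigma\sqrt{\frac1{|I_k|}+\frac1{|J_k|}}\Big(\sqrt{2L_{I_kJ_k}}+\sqrt{2\log|\mathcal K|}+q_n+R_n\Big)+2(x_{I_k}+x_{J_k}), \tag{3.3}$$

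*then $\mathbb P\big(T(I_k,J_k)>q_n\text{ for all }k\in\mathcal K\big)\to1$.*

Apart from the offsets and the factor $1+5/A$, this is the sharp condition of Jang and Walther (2024) for independent Gaussian errors. The other change points may be too small to be detected. Combining the last two theorems gives model selection consistency.

**Corollary 3.5.** *Let $q=q_n\to\infty$. Suppose that (3.3) holds with $\mathcal K=\{1,\dots,K\}$ and*

$$|I_k|=|J_k|=w_k\le\big\lceil\min(\tau_k-\tau_{k-1},\tau_{k+1}-\tau_k)/2\big\rceil .$$

*Then, with probability tending to one, $\hat K=K$, and every $\{\hat\tau_1<\dots<\hat\tau_K\}\in\mathcal C$ satisfies $|\hat\tau_k-\tau_k|<w_k$ for all $k$.*

## 4 Optimality properties

In this section we assume that $\omega(0)>\sigma\|g_1\|_p$, so that Gaussian white noise satisfies (A1) with some room to spare. Let $\mathcal L_n$ be a nonempty set of scales with $\max\mathcal L_n=o(n)$. Let $0<h_\ell<\infty$ for $\ell\in\mathcal L_n$, and put $h_\ell=\infty$ otherwise. We test

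$$H_0:\ \mu\text{ is constant}\qquad\text{against}\qquad H_1:\ \mu=\mu_0+d\,\mathbb 1_J,\quad |J|=\ell\in\mathcal L_n,\quad |d|\ge h_\ell ,$$

where the interval $J\subset\{1,\dots,n\}$ and the numbers $\mu_0$ and $d$ are unknown.

**Theorem 4.1.** *Let $\kappa\in(0,1)$.*

*(a) Suppose that $h_\ell\ge(1+\kappa)\sigma\sqrt{2\log(n/\ell)/\ell}$ for all $\ell\in\mathcal L_n$, and that $\Lambda_n(h,\delta)\to0$ for every $\delta>0$. Then $A$, $x$ and $q_n$ can be chosen such that both maximal error probabilities of the test $V_n(Y,\emptyset)>q_n$ tend to zero, for every sequence of error processes satisfying (A1)–(A3).*

*(b) Suppose that $h_\ell\le(1-\kappa)\sigma\sqrt{2\log(n/\ell)/\ell}$ for some $\ell=\ell(n)\in\mathcal L_n$, or that $\Lambda_n(h,1)\to\infty$. Then there is a sequence of error processes satisfying (A1)–(A3) for which the sum of the maximal error probabilities of any test is at least $1-o(1)$.*

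*(c) Suppose that $\Lambda_n(h,1)\to\infty$. If a test has asymptotic level $\alpha$ under (A1)–(A3), then its minimal power over $H_1$ is at most $2e\alpha+o(1)$, even when the errors are Gaussian white noise with a suitable variance $\sigma^2-o(1)$.*

In the polynomial case $\Lambda_n(h,\delta)\le\delta^{-ap}\Lambda_n(h,1)$ for $\delta\le1$, so parts (a) and (b) match. For a single scale they give the boundary (1.2), whose two terms cross at the order $\ell_n^*$. The sum $\Lambda_n$ also determines the price of an unknown scale. If $\mathcal L_n$ contains all scales up to a power of $n$, a common factor in front of the second term of (1.2) must be of larger order than $(\log n)^{1/p}$.

In the geometric case the Gaussian boundary holds for $\ell/\log n\to\infty$. For $\ell\le c'\log n$ with a small constant $c'$, even a height $n^{1/(2p)}$ cannot be detected. Part (c) shows that prior information on the dependence is indispensable: a test which protects against a given $\omega$ pays the corresponding price also when the errors are independent.

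We now turn to localization. Consider all signals with exactly $K\ge1$ change points, segments of length at least $\lambda$, and $|d_k|\ge d$. Let $r\le w\le\lambda/5$ be powers of two. Suppose that preliminary estimates satisfy

$$\mathbb P\big(\hat K=K,\ \max_k|\hat\tau_k-\tau_k|<w\big)\to1, \tag{4.1}$$

as provided by Corollary 3.5. We refine each $\hat\tau_k$ by bisection, computing (2.1) with $L=\log(e\hat K\ell/r)$ at scale $\ell$.

1. Let $\tau$ be a multiple of $w$ nearest to $\hat\tau_k$. Compute reference values $\hat\mu_{B^-}$ and $\hat\mu_{B^+}$ on $B^-=(\tau-3w,\tau-2w]$ and $B^+=(\tau+2w,\tau+3w]$.
2. For $\ell=w,w/2,\dots,r$ in turn, consider the four dyadic blocks $B$ of length $\ell$ in $(\tau-2\ell,\tau+2\ell]$. If $j$ of the values $\hat\mu_B$ are closer to $\hat\mu_{B^-}$ than to $\hat\mu_{B^+}$, replace $\tau$ by $\tau+(j-2)\ell$.

The final value of $\tau$ is denoted by $\tilde\tau_k$.

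**Theorem 4.2.** *(a) Suppose that (4.1) holds, that $rd^2/\log(eK)\to\infty$, and that $K(\omega(\delta r)/d)^p\to0$ for every $\delta>0$. Then $\mathbb P(\max_k|\tilde\tau_k-\tau_k|<r)\to1$.*

*(b) Let $K\to\infty$ and $n\ge2(K+1)\lambda$. Suppose that $rd^2=o(\log K)$ or that $K(\omega(4r)/d)^p\to\infty$. Then there is a sequence of error processes satisfying (A1)–(A3) such that, for any estimators $\check\tau_k$,*

$$\inf_\mu\ \mathbb P\big(\max_k|\check\tau_k-\tau_k|<r/2\big)\to0 .$$

In the polynomial case this gives the rate (1.3). All our results are asymptotic, and we do not investigate the choice of $A$ in finite samples.

## 5 Proofs

By (3.1) there is an $a_0\in(1/2,1)$ such that, for every $\delta>0$,

$$\omega(2^jm)\le C_\delta\,2^{-a_0j}\omega(m)\qquad(m\ge\delta,\ j\ge0). \tag{5.1}$$

Let $\mathcal F_i=(\dots,\eta_{i-1},\eta_i)$ and $P_0=\mathbb E[\,\cdot\mid\mathcal F_0]-\mathbb E[\,\cdot\mid\mathcal F_{-1}]$. Then

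$$\sum_{j\ge m}\|P_0\varepsilon_j\|_2^2=\|\mathbb E[\varepsilon_m\mid\mathcal F_0]\|_2^2\le\omega(m)^2 .$$

The Cauchy–Schwarz inequality on dyadic ranges of $j$ gives $\sum_j\|P_0\varepsilon_j\|_2<\infty$. Hence the covariances are absolutely summable, and $\operatorname{Var}(\varepsilon_1+\dots+\varepsilon_m)/m\to\sigma^2$.

### 5.1 Proof of Theorem 3.2

The proof uses three lemmas. They lead to a deviation inequality on a single window (Proposition 5.4), and the theorem then follows by a union bound.

**Lemma 5.1.** *For every $\rho>0$ there is a power of two $b_0$, not depending on $n$, and there are independent standard normal variables $g_i$ on a richer probability space, with two properties.*

*(i) The vectors $(\eta_i,g_i)_{i\in B}$ are independent as $B$ runs through the dyadic blocks of length $b_0$.*

*(ii) $\|\sum_{i\in B}(\varepsilon_i-\sigma g_i)\|_2\le\rho\sqrt{|B|}$ for every dyadic block $B$ with $|B|\ge b_0$.*

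*Proof.* Put $S_B=\sum_{i\in B}\varepsilon_i$, $\tilde S_B=\mathbb E[S_B\mid\eta_i,\,i\in B]$ and $\Omega(b)=\sum_{m=1}^b\omega(m)$. By (A1), $\|S_B-\tilde S_B\|_2\le\Omega(|B|)$.

If $B'$ and $B''$ are the left and right halves of $B$, then

$$\tilde S_B-\tilde S_{B'}-\tilde S_{B''}=\mathbb E[S_{B''}-\tilde S_{B''}\mid\eta_i,\,i\in B].$$

These differences are centered, have norm at most $\Omega(|B|)$, and are independent for disjoint blocks. Summing over the dyadic tree gives, for powers of two $c\le|B|$,

$$\Big\|S_B-\sum_{B'\subset B,\ |B'|=c}\tilde S_{B'}\Big\|_2\le\rho_c\sqrt{|B|},\qquad \rho_c:=2\sum_{j\ge0}\frac{\Omega(2^jc)}{\sqrt{2^jc}}. \tag{5.2}$$

Since $\Omega(b)=O(b^{1-a_0})$, we can fix $c$ with $\rho_c\le\rho/4$. Letting $|B|\to\infty$ in (5.2) shows that $\|\tilde S_{B'}\|_2/\sqrt c$ is within $\rho/4$ of $\sigma$.

The $\tilde S_{B'}$ are i.i.d., and by (A3) their squares are uniformly integrable in $n$. Lindeberg's theorem and the convergence of second moments give the central limit theorem in the $L^2$-Wasserstein distance, uniformly in $n$. For large $b_0$ and each dyadic block $B_0$ of length $b_0$ we therefore find $\Gamma_{B_0}\sim\mathcal N(0,b_0)$ with

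$$\Big\|\sum_{B'\subset B_0}\tilde S_{B'}-\sigma \Gamma_{B_0}\Big\|_2\le\frac\rho2\sqrt{b_0}.$$

Here $\Gamma_{B_0}$ is a function of $(\eta_i)_{i\in B_0}$ and of independent randomization. Draw $(g_i)_{i\in B_0}$ from the conditional law of white noise given that its sum equals $\Gamma_{B_0}$, independently for different blocks. Then (i) holds. The differences in the last display are independent and centered, so (5.2) yields (ii). $\square$

For a dyadic block $Q$, let $Q^+$ be the union of $Q$ and the preceding block of the same length.

**Lemma 5.2.** *Let $E_Q$ be events indexed by finitely many dyadic blocks. Suppose that any collection of them is independent if the corresponding sets $Q^+$ are pairwise disjoint. Let $U$ be the union of those $Q$ for which $E_Q$ occurs. Then, for $s,u>0$,*

$$\mathbb P(|U|>u)\le\exp\Big(-\frac{su}4+\sum_Q\mathbb P(E_Q)\,e^{s|Q|}\Big).$$

*Proof.* Among the intervals $Q^+$ for which $E_Q$ occurs, take a minimal subfamily with the same union and order it by left end points. Its odd members are pairwise disjoint, and so are its even members. If $|U|>u$, one of these two families satisfies $\sum|Q^+|>u/2$, that is, $\sum|Q|>u/4$. Hence

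$$\mathbb 1\{|U|>u\}\le e^{-su/4}\sum_{\mathcal Q}\prod_{Q\in\mathcal Q}\mathbb 1_{E_Q}e^{s|Q|},$$

where $\mathcal Q$ runs through the families with pairwise disjoint $Q^+$. The expectation of the sum is at most $\prod_Q(1+\mathbb P(E_Q)e^{s|Q|})$. $\square$

Let $\operatorname{tm}(z)$ be the trimmed mean in (2.1) of a vector $z\in\mathbb R^m$, and write $|\cdot|_1$ and $|\cdot|_2$ for the vector norms.

**Lemma 5.3.** *We have*

$$|\operatorname{tm}(z)-\operatorname{tm}(z')|\le\min\Big\{\frac{|z-z'|_1}{m-2t},\ \frac{|z-z'|_2}{\sqrt{m-2t}}\Big\}.$$

*If $z$ and $z'$ differ in at most $s\le t$ coordinates, the left side is also at most $2\sqrt s\,|z'|_2/(m-2t)$.*

*Proof.* Sorting is a contraction in both norms, which gives the first claim. In the second case $z'_{(j-s)}\le z_{(j)}\le z'_{(j+s)}$ for $t<j\le m-t$. The sums $\sum_j(z'_{(j\pm s)}-z'_{(j)})$ telescope to differences of two sums with at most $s$ terms each. Now apply the Cauchy–Schwarz inequality. $\square$

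A *window* of scale $\ell$ is a union $W$ of three consecutive dyadic blocks of length $\ell$.

**Proposition 5.4.** *Let $0<\nu\le1/2$. There are constants $\delta,c>0$, not depending on $n$, and independent standard normal variables $g_i$ with the following property. Let $W$ be a window of scale $\ell$, let $L\ge1$, and let $h$ satisfy*

$$h\ge\sqrt{L/\ell},\qquad \pi:=\big(\omega(\delta\ell)/h\big)^p\le c\,e^{-L}.$$

*Then, outside an event of probability at most $2e^{-L/\nu}+\pi/c$, all intervals $I\subset W$ of scale $\ell$ satisfy*

$$|\hat\mu_I(\varepsilon)-\sigma\hat\mu_I(g)|\le(18+17\sigma)\sqrt\nu\,h .$$

*Proof.* Put

$$\beta=8/\nu^3,\qquad F=2\beta+2+2\log(12A),\qquad \rho=\nu e^{-F}/\sqrt{8A},\qquad j_0=\lceil4/\nu\rceil .$$

Take $b_0$ and $g$ from Lemma 5.1. Enlarge $b_0$ so that $b_0\ge2$ and $\sqrt b\,\omega(b)\le\rho$ for all $b\ge b_0$.

By log-convexity, $\omega(s)\ge\omega(1)e^{-c_1s}$ for all $s\ge0$, where $c_1=\log(\omega(0)/\omega(1))$. Choose a negative power of two $\delta$ with

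$$2pAF\delta\le1,\qquad 2j_0A\delta\le1,\qquad 4pAb_0c_1\delta\le1 .$$

The constant $c\le\nu^p$ is chosen last. Write $y=\nu h$, so that

$$\omega(\delta\ell)\le y\,e^{-L/p}. \tag{5.3}$$

For any integer $R\ge\delta\ell$, Markov's inequality and (A1) show that

$$\sum_{i\in W}|\varepsilon_i-\varepsilon_i^{[R]}|\le3\ell y \tag{5.4}$$

holds outside an event of probability at most $\nu^{-p}\pi\le\pi/c$.

*Case 1: $b\ge b_0$.* Here $L\le t<2L$ and $by^2\ge\nu^2/(2A)$ by (2.2). Let $R=\max(b,\delta\ell)$. For dyadic blocks $Q\subset W$ of length $r\in\{b,2b,4b,\dots,R\}$ define

$$\xi_Q=\frac1b\Big|\sum_{i\in Q}(\varepsilon_i^{[b]}-\sigma g_i)\Big|\quad(r=b),\qquad\quad \xi_Q=\frac1r\sum_{i\in Q}|\varepsilon_i^{[r]}-\varepsilon_i^{[r/2]}|\quad(r>b),$$

and let $E_Q=\{\xi_Q>yb/r\}$. This event depends only on $(\eta_i,g_i)_{i\in Q^+}$. By Lemma 5.1(i), the independence assumption of Lemma 5.2 holds. We claim that

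$$\mathbb P(E_Q)\le je^{-Fj/2},\qquad j=r/b. \tag{5.5}$$

For $r=b$ we have $\|\xi_Q\|_2\le\rho/\sqrt b+\omega(b)\le2\rho/\sqrt b$. Hence $\mathbb P(E_Q)\le8A\rho^2/\nu^2=e^{-2F}$.

For $r>b$ we have $R=\delta\ell$, and we use the inequality

$$\omega(s)\le y\,e^{-Fs/b}\qquad(b\le s\le\delta\ell).$$

It holds at $s=b$, because $\omega(b)/y\le\rho\sqrt{2A}/\nu\le e^{-F}$. It holds at $s=\delta\ell$ by (5.3), because $F\delta\ell/b\le2AF\delta L\le L/p$. By log-convexity it holds in between. Since $\mathbb E\xi_Q\le\omega(r/2)$, Markov's inequality gives (5.5).

By the choice of $F$ we have $\mathbb P(E_Q)e^{\beta|Q|/b}\le1/(12A)$. There are at most $6\ell/b\le12AL$ blocks $Q$ in total. Lemma 5.2 with $s=\beta/b$ and $u=\nu^2tb$ therefore yields

$$\mathbb P(|U|>\nu^2tb)\le\exp(-2t/\nu+L)\le e^{-L/\nu}.$$

Let $B$ run through the dyadic blocks of length $b$ in $W$. The variable $b\sum_B\bar g_B^2$ is $\chi^2$-distributed with $3At$ degrees of freedom. We use the bound $\mathbb P(\chi^2_m>2m+3v)\le e^{-v}$ of Laurent and Massart (2000, Lemma 1). It shows that, outside another event of probability $e^{-L/\nu}$,

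$$\sum_B\bar g_B^2\le\frac{9At}{\nu b}. \tag{5.6}$$

Assume now that (5.4), (5.6) and $|U|\le\nu^2tb$ hold. If $B\not\subset U$, then $E_Q$ fails for every $Q\supset B$. Writing $\varepsilon$ as the sum of $\varepsilon^{[b]}$, the layers $\varepsilon^{[r]}-\varepsilon^{[r/2]}$ and the remainder $\varepsilon-\varepsilon^{[R]}$, we obtain

$$\sum_{B\not\subset U}b\,|\bar\varepsilon_B-\sigma\bar g_B|\le\sum_{r}3\ell y\,\frac br+3\ell y\le9\ell y .$$

Fix $I\subset W$ of scale $\ell$. Let $z$ and $z''$ be the vectors of block averages of $\varepsilon$ and $\sigma g$ in $I$. Let $z'$ agree with $z$ on the blocks in $U$ and with $z''$ on the others. Since $N_I\ge\ell/2$, the first part of Lemma 5.3 gives

$$|\operatorname{tm}(z)-\operatorname{tm}(z')|\le9\ell y/N_I\le18y .$$

The vectors $z'$ and $z''$ differ in at most $\nu^2t$ coordinates, and $m-2t\ge At/2$. The second part of Lemma 5.3 and (5.6) give

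$$|\operatorname{tm}(z')-\operatorname{tm}(z'')|\le\frac{4\nu\sqrt t}{At}\cdot3\sigma\sqrt{\frac{At}{\nu b}}=12\sigma\sqrt{\frac{\nu t}{\ell}}\le17\sigma\sqrt\nu\,h .$$

This proves the assertion in Case 1.

*Case 2: $b<b_0$.* Now $\ell\le2Ab_0L$, and therefore $\omega(\delta\ell)\ge\omega(1)e^{-L/(2p)}$. The assumption on $\pi$ implies

$$y\ge He^{L/(2p)},\qquad H:=\nu\,\omega(1)\,c^{-1/p}.$$

We can make $H$ as large as we wish by decreasing $c$. For large $H$,

$$\mathbb P\big(\sigma\max_{i\in W}|g_i|>y\big)\le12Ab_0L\exp\big(-H^2L/(2p\sigma^2)\big)\le e^{-L/\nu}.$$

It thus suffices to show that $|\hat\mu_I(\varepsilon)|\le7y$ for all $I$, outside an event of probability $e^{-L/\nu}+\pi/c$. Let $R=\delta\ell$.

If $R<b_0$, then for small $c$

$$\mathbb P\big(\max_{i\in W}|\varepsilon_i|>y\big)\le\frac{3b_0}{\delta}\Big(\frac{\omega(0)}{\nu\,\omega(b_0)}\Big)^p\pi\le\frac\pi c .$$

If $R\ge b_0$, call a dyadic block $Q\subset W$ of length $R$ bad if $\max_{i\in Q}|\varepsilon_i^{[R]}|>y$. This has probability at most $R\,\omega(0)^pH^{-p}e^{-L/2}$, and pairwise non-adjacent blocks are independent. If more than $2j_0$ of the $3/\delta$ blocks are bad, then $j_0$ pairwise non-adjacent ones are bad. For large $H$ the probability of this event is at most

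$$\Big(\frac3\delta\cdot2Ab_0L\,\omega(0)^pH^{-p}e^{-L/2}\Big)^{j_0}\le e^{-j_0L/4}\le e^{-L/\nu}.$$

Otherwise the bad blocks have total length at most $2j_0\delta\ell\le\ell/A=tb$. At most $t$ of the block averages of $\varepsilon^{[R]}$ then lie outside $[-y,y]$, so $|\hat\mu_I(\varepsilon^{[R]})|\le y$. Finally, (5.4) and Lemma 5.3 give $|\hat\mu_I(\varepsilon)-\hat\mu_I(\varepsilon^{[R]})|\le6y$. $\square$

*Proof of Theorem 3.2.* Fix $\nu$ and ignore the scales with $x_\ell=\infty$. Apply Proposition 5.4 with $L=L_\ell$ and with $h=h_\ell$ from (3.2). Its assumption holds at all scales for large $n$, since $e^{L_\ell}\pi\le e\Lambda_n(h,\delta)\to0$.

Every interval of scale $\ell$ lies in one of at most $2n/\ell$ windows. As $|I|<2\ell$, we obtain

$$\mathbb P\big(\zeta_n>\sqrt2(18+17\sigma)\sqrt\nu\big)\le\sum_\ell\frac{4n}\ell e^{-L_\ell/\nu}+\frac2c\Lambda_n(h,\delta)\le8e^{-1/\nu}+o(1).$$

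The theorem follows by letting $\nu=\nu_n\to0$ sufficiently slowly. $\square$

### 5.2 Proofs of Theorems 3.3 and 3.4 and of Corollary 3.5

Let $Z_{IJ}=|\hat\mu_I(g)-\hat\mu_J(g)|/s_{IJ}$. By Lemma 5.3, $\hat\mu_I(g)-\hat\mu_J(g)$ is a Lipschitz function of $g$ with constant $s_{IJ}$. It is odd and hence centered. Gaussian concentration [Boucheron et al. (2013), Theorem 5.6] gives

$$\mathbb P(Z_{IJ}>v)\le2e^{-v^2/2}. \tag{5.7}$$

Consider the pairs $(I,J)$ whose smaller scale is $\ell$, and let $b$ be the block length at that scale. The variable $Z_{IJ}$ is determined by:

- the side on which the smaller scale lies, and the larger scale (at most $2\cdot2L_\ell$ choices);
- the two numbers of blocks (at most $4AL_\ell$ choices each);
- the position of the common boundary of $I$ and $J$ relative to the multiples of $b$ (at most $2n/b+2$ choices).

So there are at most $C_AL_\ell^4\,n/\ell$ different variables. For $v\ge0$ it follows that

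$$\mathbb P\Big(\max_{I,J}\Big\{Z_{IJ}-\Big(1+\frac1{2A}\Big)\sqrt{2L_{IJ}}\Big\}>v\Big)\le2C_Ae^{-v^2/2}\sum_\ell L_\ell^4e^{-L_\ell/A}\le C_A'e^{-v^2/2}. \tag{5.8}$$

Moreover, for pairs with finite offsets, the definition of $\zeta_n$ and $N_I\le|I|$ give

$$\Big|\,|\hat\mu_I(\varepsilon)-\hat\mu_J(\varepsilon)|-\sigma s_{IJ}Z_{IJ}\Big|\le\zeta_n\big(2s_{IJ}\sqrt{L_{IJ}}+x_I+x_J\big). \tag{5.9}$$

*Proof of Theorem 3.3.* The variable $M_n$ is bounded below by a constant, as is seen by splitting $\{1,\dots,n\}$ in the middle. Together with (5.8) this gives tightness.

Suppose that no true change point splits $I\cup J$. Then (5.8), (5.9) and the consistency of $\hat\sigma$ yield, uniformly in such pairs,

$$T(I,J)\le Z_{IJ}-(1+1/A)\sqrt{2L_{IJ}}+o_{\mathbb P}(1)\sqrt{L_{IJ}}. \tag{5.10}$$

For $L_{IJ}\le L_0$ the right side is at most $M_n+o_{\mathbb P}(1)$. For $L_{IJ}>L_0$ it is, by (5.8), at most $O_{\mathbb P}(1)-\sqrt{L_0}/(2A)$ with probability tending to one. Letting $L_0\to\infty$ proves the inequality.

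Under the additional assumptions, pairs with $L_{IJ}\le L_0$ have no offsets for large $n$, so (5.10) holds with equality for them. By (5.8), one of these pairs attains $M_n$, except with a probability which is arbitrarily small for large $L_0$. This gives the reverse inequality. $\square$

*Proof of Theorem 3.4.* By (5.7), with probability at least $1-2e^{-R_n^2/2}$ we have $Z_{I_kJ_k}\le\sqrt{2\log|\mathcal K|}+R_n$ for all $k\in\mathcal K$. Put $c_A=(1+5/A)\sqrt{1-4/A}$, which exceeds $1+1/A$ for $A\ge8$. On this event, and if $\zeta_n\le1$, the relations (2.2), (3.3) and (5.9) give

$$T(I_k,J_k)\ge\frac\sigma{\hat\sigma}\Big[\Big(c_A-\frac{2\zeta_n}\sigma\Big)\sqrt{2L_{I_kJ_k}}+c_Aq_n\Big]-\Big(1+\frac1A\Big)\sqrt{2L_{I_kJ_k}} .$$

With probability tending to one, the right side exceeds $q_n$ for all $k\in\mathcal K$. $\square$

*Proof of Corollary 3.5.* By Theorem 3.3, $\hat K\le K$ with probability tending to one. By Theorem 3.4, with probability tending to one, every acceptable $\mathcal T$ meets each of the $K$ disjoint sets $\{\tau:|\tau-\tau_k|<w_k\}$. $\square$

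### 5.3 Proof of Theorem 4.1

We first construct the least favourable errors. Let $\epsilon_n\to0$, and for $\ell\in\mathcal L_n$ put

$$\pi_\ell=\ell^{-1}\min\big\{1,(\epsilon_n\omega(\ell)/h_\ell)^p\big\}.$$

Let $\pi_{\ell,j}\ge0$, $1\le j\le\ell$, satisfy $\sum_j\pi_{\ell,j}\le\pi_\ell$. For each $i\in\mathbb Z$, each pair $(\ell,j)$ and each sign, generate an independent Poisson number, with mean $\pi_{\ell,j}$, of *pulses* $\pm h_\ell\mathbb 1_{\{i,\dots,i+j-1\}}$. Let $\xi$ be the sum of all pulses, and let $g$ be independent Gaussian white noise.

**Lemma 5.5.** *For large $n$ there are numbers $\sigma_n\to\sigma$ such that $\varepsilon_i=\sigma_ng_i+\xi_i$ satisfies (A1)–(A3).*

*Proof.* The innovation $\eta_i$ consists of $g_i$ and the numbers of pulses starting at $i$. By symmetry, $\xi_0-\xi_0^{[m]}$ is the contribution of the pulses which start at or before $-m$ and cover $0$. Only scales $\ell>m$ contribute.

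For each such scale and each sign, the number of these pulses is Poisson with mean at most $\ell\pi_\ell\le1$. Its $L^p$-norm is therefore at most $C_p(\ell\pi_\ell)^{1/p}$. By (5.1),

$$\|\xi_0-\xi_0^{[m]}\|_p\le2C_p\epsilon_n\sum_{\ell>m}\omega(\ell)\le C\epsilon_n\omega(m)\qquad(m\ge0).$$

The long run variance of $\xi$ is

$$2\sum_{\ell,j}\pi_{\ell,j}h_\ell^2j^2\le2\sum_\ell\ell h_\ell^2(\ell\pi_\ell)^{2/p}\le2\epsilon_n^2\sum_\ell\ell\,\omega(\ell)^2\to0 .$$

Choose $\sigma_n\le\sigma$ such that (A2) holds. Then (A1) follows from the first display and $\sigma\|g_1\|_p<\omega(0)$. Finally, (A3) holds because $\|\xi_0\|_2\to0$. $\square$

*Proof of (a).* For a small $\epsilon>0$ put $x_\ell=\epsilon h_\ell$ for $\ell\in\mathcal L_n$. Put $x_\ell=0$ for $\ell>n/8$, and $x_\ell=\infty$ for the remaining scales. These offsets are admissible, by assumption and by (5.1). Let $q_n=R_n=(\log(n/\max\mathcal L_n))^{1/4}$.

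The size tends to zero by Theorem 3.3. Under $H_1$, pair $J$ with the longer of the two adjacent segments, which has length at least $(n-\ell)/2$. The right side of (3.3), with $|\mathcal K|=1$, is then

$$(1+5/A)(1+o(1))\,\sigma\sqrt{2\log(n/\ell)/\ell}+2\epsilon h_\ell .$$

This is at most $h_\ell$ if $A$ is large and $\epsilon$ is small. Theorem 3.4 applies to every sequence of alternatives, so the minimal power tends to one.

*Proof of (b).* In the first case we use Gaussian white noise and Lemma 6.2 of Dümbgen and Spokoiny (2001). It states that, for independent standard normal $Z_j$,

$$\frac1m\sum_{j=1}^m\exp(v_mZ_j-v_m^2/2)\to1\quad\text{in }L^1,$$

provided that $v_m=(1-e_m)\sqrt{2\log m}$ with $e_m\to0$ and $e_m\sqrt{\log m}\to\infty$. The left side is the likelihood ratio of the uniform mixture over $m=\lfloor n/\ell\rfloor$ disjoint intervals $J$ with height $\sigma v_m/\sqrt\ell$. This height is at least $h_\ell$ for large $n$, which proves the claim.

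In the second case apply Lemma 5.5 with $\pi_{\ell,\ell}=\pi_\ell$ and $\epsilon_n=\Lambda_n(h,1)^{-1/(2p)}$. The number $N$ of positive pulses contained in $\{1,\dots,n\}$ is Poisson with mean

$$\bar\Lambda=\sum_{\ell\in\mathcal L_n}(n-\ell+1)\pi_\ell\ \ge\ \frac12\min\Big\{\frac n{\max\mathcal L_n},\ \Lambda_n(h,1)^{1/2}\Big\}\to\infty .$$

Draw the signal as one further positive pulse in $\{1,\dots,n\}$, with probabilities proportional to the Poisson means. This is a prior on $H_1$. The resulting configuration of pulses has likelihood ratio $N/\bar\Lambda$ with respect to the configuration under $\mu=0$. The data are a function of the configuration and of $g$. Hence the total variation distance between the two laws of $Y$ is at most $\mathbb E|N/\bar\Lambda-1|\le\bar\Lambda^{-1/2}\to0$.

*Proof of (c).* In the last construction, reduce all Poisson means by a common factor such that $\bar\Lambda=1/2$. The number of pulses of either sign which meet $\{1,\dots,n\}$ is then Poisson with mean $1+o(1)$.

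With probability $1/(2e)+o(1)$ there is exactly one such pulse, and it is positive and contained in $\{1,\dots,n\}$. Conditionally on this event, the law of $Y$ under $\mu=0$ is a mixture of alternatives with the errors $\sigma_ng$. So the size of the test is at least $1/(2e)+o(1)$ times its minimal power against these alternatives. $\square$

### 5.4 Proof of Theorem 4.2

*Proof of (a).* For each scale $r\le\ell\le w$ consider the dyadic blocks $B$ of length $\ell$ which lie in one of the intervals $(\tau_k-5\ell,\tau_k+5\ell]$. There are at most $10K$ of them per scale. Let $L=\log(eK\ell/r)$. We claim that, with probability tending to one,

$$|\hat\mu_B(\varepsilon)|<d/4\qquad\text{for all these blocks.} \tag{5.11}$$

Apply Proposition 5.4 with $h=d$ and with $\nu$ so small that $(18+17\sigma)\sqrt\nu\le1/8$. We have $L/\ell\le\log(eK)/r=o(d^2)$. Since $a_0p>1$, relation (5.1) gives

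$$\sum_{r\le\ell\le w}e^L\big(\omega(\delta\ell)/d\big)^p\le CK\big(\omega(\delta r)/d\big)^p\to0 .$$

So the proposition applies for large $n$, and its exceptional events have total probability at most $40e^{-1/\nu}+o(1)$. As in (5.7), $\mathbb P(\sigma|\hat\mu_B(g)|\ge d/8)\le2\exp(-\ell d^2/(256\sigma^2))$. The sum of these bounds tends to zero, because $rd^2/\log(eK)\to\infty$. Since $\nu$ is arbitrarily small, (5.11) follows.

Assume now that (5.11) and the event in (4.1) hold. Initially $|\tau-\tau_k|<2w$, so $B^-$ and $B^+$ lie in the segments to the left and to the right of $\tau_k$.

Suppose that $|\tau-\tau_k|<2\ell$ before the step at scale $\ell$. By (5.11), each of the four blocks which is not split by $\tau_k$ is assigned to the correct side. Hence $|\tau-\tau_k|<\ell$ after this step. Induction gives $|\tilde\tau_k-\tau_k|<r$.

*Proof of (b).* Let $\mu=d\sum_k\mathbb 1_{(\tau_k,n]}$, and put $y_k=2k\lambda$.

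If $rd^2=o(\log K)$, use Gaussian white noise and choose the $\tau_k$ independently and uniformly from $\{y_k,y_k+r\}$. This gives $K$ independent two-point problems. The probability of solving all of them is at most $\Phi(d\sqrt r/(2\sigma))^K\to0$.

In the other case apply Lemma 5.5 with the single scale $\ell=4r$ and with

$$h_\ell=d,\qquad \pi_{\ell,j}=\pi_\ell/\ell,\qquad \epsilon_n=\big[K(\omega(4r)/d)^p\big]^{-1/(2p)}.$$

Choose the $\tau_k$ independently and uniformly from $(y_k,y_k+2r]$. For each $k$ consider the positive pulses on intervals $(u,v]$ with

$$y_k<u\le y_k+2r<v\le y_k+4r .$$

Their number is Poisson with mean $\varrho=r\pi_\ell\le1/4$, and $K\varrho\to\infty$. If there is exactly one such pulse, then $u$ and $\tau_k$ are independent and identically distributed, and $u$ is independent of $v$. Their joint contribution to the data is

$$d\big(\mathbb 1_{(\tau_k,n]}+\mathbb 1_{(u,n]}-\mathbb 1_{(v,n]}\big),$$

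which is symmetric in $\tau_k$ and $u$.

Call $k$ ambiguous if there is exactly one such pulse and $|u-\tau_k|\ge r$. These events are independent, and each has probability at least $\varrho e^{-\varrho}/4$. The number $N$ of ambiguous indices therefore tends to infinity in probability.

Reveal all random variables except, for each ambiguous $k$, which of the two points $u,\tau_k$ is the change point. The revealed information determines $Y$, and the hidden choices are independent fair coins. An estimate can be at distance less than $r/2$ from at most one of the two points. So the Bayes probability of success is at most $\mathbb E\,2^{-N}\to0$. $\square$

### 5.5 Proof of Proposition 3.1

Fix $\rho>0$ and take $g$ from Lemma 5.1. For large $n$ we have $c_n\ge b_0$. Compare

$$\sqrt{c_n/2}\,(\bar Y_{B_{j+1}}-\bar Y_{B_j})\qquad\text{with}\qquad\sigma\sqrt{c_n/2}\,(\bar g_{B_{j+1}}-\bar g_{B_j}).$$

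At most $2K=o(n/c_n)$ indices $j$ are affected by a change point. For the other indices the difference has $L^2$-norm at most $\sqrt2\rho$. Hence the expected proportion of indices at which it exceeds $\sqrt\rho$ is at most $2\rho+o(1)$.

The Gaussian variables are 1-dependent with law $\mathcal N(0,\sigma^2)$, so their empirical distribution function is consistent. Since $\rho$ is arbitrary, the median of the absolute values of the first sequence converges in probability to $\sigma\Phi^{-1}(3/4)$. $\square$
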